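\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,dsfont}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathord{\mathbb C}}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\one}{{\mathds1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\sc An elementary proof of the monotonicity version of Epstein's
Concavity Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen and Zhang showed that Epstein's Concavity Theorem is a special case of a
monotonicity theorem for unital Schwarz maps. We give a self-contained proof of
their theorem in about a page. Apart from the hypothesis on the map, it uses
only the Cauchy--Schwarz inequality and the arithmetic-geometric mean inequality
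for numbers. It needs no complex analysis, no operator monotone functions, no
integral representation and no duality of Schatten norms. We maximize a ratio of
two quadratic forms over the matrix and the exponent at the same time. One test
matrix, inserted in the equation for the maximizer, shows that the maximum
$\lambda$ satisfies $\lambda^2\leq\lambda$.
\end{abstract}

\medskip

\centerline{Key Words: monotonicity, concavity, trace inequality, Schwarz maps}

\centerline{MSC: 15A45, 47A63, 81P45}

\section{Introduction}

A concavity theorem for a trace functional is often the simplest instance of an
inequality comparing the values of the functional before and after a positive
map is applied. This note concerns one such inequality, and how little is needed
to prove it.

We write $M_n(\C)$ for the complex $n\times n$ matrices, and $M_n^+(\C)$ and
$M_n^{++}(\C)$ for the positive semidefinite and the positive definite ones. By
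convention $X^0=\one$ for every $X\in M_n^+(\C)$. The adjoint of a linear map
$\Phi:M_m(\C)\to M_n(\C)$ for the Hilbert--Schmidt inner product $\tr[K^*L]$ is
written $\Phi^\dagger$. We call $\Phi$ {\em unital} if $\Phi(\one)=\one$, and a
{\em Schwarz map} if
\begin{equation}\label{schwarz}
\Phi(K)^*\Phi(K)\leq \Phi(K^*K)\qquad\text{for all } K\in M_m(\C)\ .
\end{equation}

In 1977 Uhlmann \cite[Proposition 17]{U77} extended the Lieb Concavity Theorem
\cite{L73} to this class of maps:

\begin{thm}[Uhlmann]\label{Uhl}
If $\Phi:M_m(\C)\to M_n(\C)$ is a Schwarz map, $A,Y\in M_n^+(\C)$,
$K\in M_m(\C)$ and $0\leq p\leq 1$, then
\begin{equation}\label{uhl}
\tr[\Phi(K)^*A^p\Phi(K)Y^{1-p}]\leq
\tr[K^*\Phi^\dagger(A)^pK\Phi^\dagger(Y)^{1-p}]\ .
\end{equation}
\end{thm}

Our subject is the corresponding extension of Epstein's theorem \cite{E73},
found by Carlen and Zhang \cite[Theorem 1.9]{CZ22}. Both theorems are proved in
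full below.

\begin{thm}[Carlen and Zhang]\label{Main}
If $\Phi:M_m(\C)\to M_n(\C)$ is a unital Schwarz map, $A\in M_n^{+}(\C)$,
$B\in M_m(\C)$ and $0<p\leq 1$, then
\begin{equation}\label{main}
\tr[(\Phi(B)^*A^p\Phi(B))^{1/p}]\leq \tr[(B^*\Phi^\dagger(A)^pB)^{1/p}]\ .
\end{equation}
\end{thm}

As in \cite{CZ22}, take $\Phi(X)=X\oplus X$ and $A=A_1\oplus A_2$, so that
$\Phi^\dagger(A)=A_1+A_2$. Then \eqref{main} says that
$A\mapsto\tr[(B^*A^pB)^{1/p}]$ is superadditive. This function is also
homogeneous of degree one, and we obtain:

\begin{cl}[Epstein]
For $0<p\leq1$ and $B\in M_m(\C)$, the function $A\mapsto\tr[(B^*A^pB)^{1/p}]$
is concave on $M_m^+(\C)$.
\end{cl}

The earlier proofs of Theorem~\ref{Main} that we know of are of two kinds. The
first proof in \cite{CZ22} reduces it to Theorem~\ref{Uhl} by duality of
Schatten norms, in the spirit of Carlen and Lieb \cite{CL08}. The work then lies
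in Theorem~\ref{Uhl}. Uhlmann proved that theorem by iterating geometric means
of quadratic forms. Petz \cite{P86} used operator monotonicity and the operator
Jensen inequality. Hiai and Petz \cite{HP12}, and then Carlen and
M\"uller-Hermes \cite{CMH23}, used the integral representation of operator
monotone functions, and \cite[Section 5]{CZ22} uses the three-lines lemma.

Proofs of the other kind rest on complex interpolation of Schatten norms. The
second proof in \cite{CZ22} does so through the monotonicity of the sandwiched
R\'enyi entropies \cite{B13,MHR17}. One can also combine \eqref{schwarz} with a
contraction property of positive maps that comes from the Riesz--Thorin theorem
\cite[Lemma 3.1]{HJ24}. Closely related interpolation arguments were given by
Berta, Scholz and Tomamichel \cite{BST18} and, for Epstein's theorem itself, by
Huang \cite{H20}.

The proof given here needs none of these tools. Its main step,
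Lemma~\ref{Key}, is a first variation followed by one application of the
Cauchy--Schwarz inequality. Theorem~\ref{Uhl} is immediate from the lemma, and
Theorem~\ref{Main} follows on making one choice of $Y$ in \eqref{uhl}.

Several ideas are borrowed. The statement of Lemma~\ref{Key} is a form of
Heinz's inequality \cite{H51}. The closest ancestor of its proof is Pedersen's
proof \cite{P72} of the L\"owner--Heinz theorem, where a spectral radius
estimate shows that the admissible exponents are closed under taking midpoints;
Uhlmann also proceeds by midpoints. Working with the equation for a maximizer
goes back to M.~Riesz's proof of his convexity theorem \cite{R27}. Our choice of
$Y$ is, up to normalization, the optimizer in the duality argument of
\cite{CZ22}. What we add is the arrangement: the extremal argument is run
directly on the two sides of \eqref{uhl}, at the worst exponent, so that a
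single step suffices and no operator theory has to be developed first.

\section{Positivity and an extremal lemma}

Let $\Phi:M_m(\C)\to M_n(\C)$ be a Schwarz map. By \eqref{schwarz} it is
positive. Hence $\Phi(K^*)=\Phi(K)^*$, the map $\Phi^\dagger$ is positive, and
$\tr[X\Phi(K)]=\tr[\Phi^\dagger(X)K]$ for $X\geq0$. Suppose that
$A,Y\in M_n^+(\C)$, $D\geq\Phi^\dagger(A)$ and $E\geq\Phi^\dagger(Y)$. Applying
\eqref{schwarz} to $K$ and to $K^*$ gives
\begin{align}
\tr[\Phi(K)^*\Phi(K)Y]&\leq\tr[Y\Phi(K^*K)]\leq\tr[K^*KE]\ ,\label{end0}\\
\tr[\Phi(K)^*A\Phi(K)]&\leq\tr[A\Phi(KK^*)]\leq\tr[K^*DK]\ .\label{end1}
\end{align}
These are the cases $x=0$ and $x=1$ of the inequality in the next lemma.

\begin{lm}\label{Key}
Let $\Phi:M_m(\C)\to M_n(\C)$ be linear, and let $A,Y\in M_n^{++}(\C)$ and
$D,E\in M_m^{++}(\C)$. If
\begin{equation}\label{key}
\tr[\Phi(K)^*A^x\Phi(K)Y^{1-x}]\leq\tr[K^*D^xKE^{1-x}]
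\qquad\text{for all } K\in M_m(\C)
\end{equation}
holds for $x=0$ and for $x=1$, then it holds for every $x\in[0,1]$.
\end{lm}

\begin{proof}
Introduce the Hermitian forms
$$
P_x(L,K):=\tr[\Phi(L)^*A^x\Phi(K)Y^{1-x}]\ ,\qquad
Q_x(L,K):=\tr[L^*D^xKE^{1-x}]\ .
$$
Each $P_x$ is positive semidefinite and each $Q_x$ is positive definite. Let
$\lambda$ be the maximum of the continuous function $P_x(K,K)/Q_x(K,K)$ on the
compact set where $0\leq x\leq1$ and $\tr[K^*K]=1$. We must show that
$\lambda\leq1$.

Fix a maximizer $(x,K)$. The form $\lambda Q_x-P_x$ is positive semidefinite and
vanishes at $(K,K)$, so
\begin{equation}\label{euler}
P_x(L,K)=\lambda Q_x(L,K)\qquad\text{for all } L\in M_m(\C)\ .
\end{equation}
Choose
$$
\eps:=\min\{x,1-x\}\qquad{\rm and}\qquad L:=D^{\eps}KE^{-\eps}\ .
$$
By cyclicity of the trace,
\begin{equation}\label{same}
Q_x(L,K)=Q_{x-\eps}(L,L)=Q_{x+\eps}(K,K)=:c>0\ .
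\end{equation}
Moreover, $P_x(L,K)$ is the Hilbert--Schmidt inner product of
$A^{(x-\eps)/2}\Phi(L)Y^{(1-x+\eps)/2}$ and
$A^{(x+\eps)/2}\Phi(K)Y^{(1-x-\eps)/2}$. So \eqref{euler} and the
Cauchy--Schwarz inequality give
$$
\lambda^2c^2=|P_x(L,K)|^2\leq P_{x-\eps}(L,L)\,P_{x+\eps}(K,K)\ .
$$
Both $x-\eps$ and $x+\eps$ lie in $[0,1]$, and one of them is $0$ or $1$. By
\eqref{same}, the factor belonging to that endpoint is at most $c$ by
hypothesis, and the other factor is at most $\lambda c$ by the definition of
$\lambda$. Thus $\lambda^2\leq\lambda$, and $\lambda\leq1$.
\end{proof}

\section{Proof of Theorem~\ref{Main} and related inequalities}

\subsection{Proofs of Theorems~\ref{Uhl} and~\ref{Main}}

\begin{proof}[Proof of Theorem~\ref{Uhl}]
For $\delta>0$ put
\begin{equation}\label{reg}
A_\delta:=A+\delta\one\ ,\quad Y_\delta:=Y+\delta\one\ ,\quad
D:=\Phi^\dagger(A_\delta)+\delta\one\ ,\quad
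E:=\Phi^\dagger(Y_\delta)+\delta\one\ .
\end{equation}
By \eqref{end0} and \eqref{end1}, Lemma~\ref{Key} applies to these four
matrices. Take $x=p$ and let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Put $R:=(\Phi(B)^*A^p\Phi(B))^{1/p}$ and $S:=(B^*\Phi^\dagger(A)^pB)^{1/p}$.
With $K=B$ and $Y=R$, inequality \eqref{uhl} reads
\begin{equation}\label{choice}
\tr[R]\leq\tr[S^p\Phi^\dagger(R)^{1-p}]\ .
\end{equation}
Let $(u_j)$ and $(v_k)$ be orthonormal eigenbases of $S$ and $\Phi^\dagger(R)$,
with eigenvalues $s_j$ and $t_k$. Since $s_j^pt_k^{1-p}\leq ps_j+(1-p)t_k$,
\begin{equation}\label{amgm}
\tr[S^p\Phi^\dagger(R)^{1-p}]
=\sum_{j,k}s_j^pt_k^{1-p}|\langle u_j,v_k\rangle|^2
\leq p\,\tr[S]+(1-p)\tr[\Phi^\dagger(R)]\ .
\end{equation}
Finally, $\tr[\Phi^\dagger(R)]=\tr[R\Phi(\one)]=\tr[R]$. Hence
$p\,\tr[R]\leq p\,\tr[S]$, which is \eqref{main}.
\end{proof}

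\begin{remark}
Unitality can be dropped from Theorem~\ref{Main}. Taking $K=\one$ in
\eqref{schwarz} gives $\Phi(\one)^2\leq\Phi(\one)$, and so $\Phi(\one)\leq\one$.
Therefore $\tr[\Phi^\dagger(R)]\leq\tr[R]$, which is all that the last step
requires.
\end{remark}

\subsection{A generalization of Theorem~\ref{Main}}

Carlen and Zhang also proved a two-parameter version of \eqref{main} under the
further assumption $\Phi^\dagger(\one)=\frac nm\one$ \cite[Theorem 3.3]{CZ22}.
Using Lemma~\ref{Key} twice gives this version as well, with no assumption on
$\Phi^\dagger(\one)$.

\begin{thm}
Let $\Phi:M_m(\C)\to M_n(\C)$ be a unital Schwarz map, and let $\kappa$ be the
largest eigenvalue of $\Phi^\dagger(\one)$. If $A\in M_n^+(\C)$, $B\in M_m(\C)$
and $0<s\leq r\leq1$, then
$$
\tr[(\Phi(B)^*A^s\Phi(B))^{r/s}]\leq
\kappa^{1-r}\,\tr[(B^*\Phi^\dagger(A)^sB)^{r/s}]\ .
$$
\end{thm}

\begin{proof}
Note that $\kappa>0$, since $\tr[\Phi^\dagger(\one)]=n$. Put $p:=s/r$ and
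$$
R:=(\Phi(B)^*A^s\Phi(B))^{1/p}\ ,\qquad
S:=\kappa^{1-r}(B^*\Phi^\dagger(A)^sB)^{1/p}\ ,
$$
and use the notation \eqref{reg} with $Y=R$. By \eqref{end0} and \eqref{end1},
Lemma~\ref{Key} applies to $(A_\delta,\one,D,\kappa\one)$ in place of
$(A,Y,D,E)$. At $x=r$ it gives
$$
\tr[\Phi(K)^*A_\delta^r\Phi(K)]\leq\tr[K^*(\kappa^{1-r}D^r)K]
\qquad\text{for all } K\in M_m(\C)\ .
$$
By this inequality and \eqref{end0}, the lemma also applies to
$(A_\delta^r,Y_\delta,\kappa^{1-r}D^r,E)$. Taking $x=p$ and $K=B$, and letting
$\delta\downarrow0$, we obtain \eqref{choice} for the present $R$ and $S$. As
before, \eqref{amgm} then yields $\tr[R]\leq\tr[S]$.
\end{proof}

\end{document}
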